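\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb, enumitem, mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newcommand \al{\alpha}
\newcommand \be{\beta}
\newcommand \ve{\varepsilon}
\newcommand \br{\mathbb{R}}
\newcommand \bc{\mathbb{C}}
\newcommand \Z{\mathbb{Z}}
\newcommand \rk{\operatorname{rk}}
\newcommand \ad{\operatorname{ad}}
\newcommand \Ad{\operatorname{Ad}}
\newcommand \im{\operatorname{Im}}
\newcommand \id{\mathrm{id}}
\newcommand \SO{\mathrm{SO}}
\newcommand \SU{\mathrm{SU}}
\newcommand \Sp{\mathrm{Sp}}
\newcommand \Spin{\mathrm{Spin}}
\newcommand \cH{\mathcal{H}}
\newcommand \sE{\mathsf{E}}
\newcommand \sK{\mathsf{K}}
\newcommand \sP{\mathsf{P}}
\newcommand \sS{\mathsf{S}}
\newcommand \sZ{\mathsf{Z}}
\newcommand \g{\mathfrak g}
\newcommand \kg{\mathfrak k}
\newcommand \m{\mathfrak m}
\newcommand \n{\mathfrak n}
\newcommand \tg{\mathfrak t}
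\newcommand \so{\mathfrak{so}}
\newcommand \su{\mathfrak{su}}
\newcommand \ug{\mathfrak{u}}
\newcommand \ip{\langle\cdot,\cdot\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Killing tensors on compact Lie groups with left-invariant metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Killing tensor field is called \emph{decomposable} if it is a polynomial in Killing vector fields. All Killing tensor fields of a bi-invariant metric on a compact Lie group are known to be decomposable. We remove the assumption of bi-invariance. Among all left-invariant metrics on compact simple Lie groups, we find those whose quadratic Killing tensor fields are decomposable, and those whose Killing tensor fields of all ranks are decomposable. The second list consists of the bi-invariant metrics and two explicit families, of types $\SU(n)$ and $\SO(n)$. We also prove that for a generic left-invariant metric on any compact or semisimple Lie group, every Killing tensor field is a polynomial in the Killing vector fields and the metric.
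\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

The isometries of a Riemannian manifold account for all first integrals of its geodesic flow which are linear in the momenta. Products of such integrals give integrals of higher degree, and one would like to know when there are no others. For a Lie group with a left-invariant metric this is a question of mechanics. The geodesic flow describes a generalised rigid body~\cite{Arn}, and additional polynomial integrals are what makes, for instance, the Manakov top integrable~\cite{Man}.

We view a symmetric tensor field of rank $d$ on a Riemannian manifold $M$ as a function on $T^*M$ which is a homogeneous polynomial of degree $d$ on every fibre. It is a \emph{Killing tensor field} if this function is constant along the geodesic flow. Killing tensor fields form a graded algebra $\sK=\bigoplus_d \sK^d$ with finite-dimensional components~\cite{Tho}. The elements of the subalgebra $\sS$ generated by the Killing vector fields are called \emph{decomposable}. The metric itself always lies in $\sK^2$, but it need not lie in $\sS$.

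On spaces of constant curvature one has $\sK=\sS$~\cite{Tho}, and \cite[Question~3.9]{BMMT} asked whether this persists on all symmetric spaces. Counterexamples were found in~\cite{MN1,EL}. On the positive side, Matveev, Nguyen and Nikolayevsky~\cite{MNN} proved, with computer aid, that quadratic Killing tensor fields of bi-invariant metrics on $\SO(n)$, $\Spin(n)$, $\SU(n)$ and $\Sp(n)$ are decomposable; see~\cite{MN2,NN,DN} for other spaces. Jentsch~\cite{Jen} has since determined generators of $\sK$ for all simply connected symmetric spaces. In particular, he proved that $\sK=\sS$ for every bi-invariant metric on a compact semisimple Lie group~\cite[Theorem~4.2]{Jen}.

Thus the restrictions on the rank of the tensor and on the type of the group in~\cite{MNN} are gone, and the remaining hypothesis is bi-invariance. Describing Killing tensor fields of left-invariant metrics, and deciding when they are generated by Killing vector fields and the metric, is Problem~60 of Bolsinov, Konyaev and Matveev~\cite{BKM}. We study this problem for compact groups.

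Let $G$ be a compact connected Lie group, and let $\ip$ be an invariant inner product on its Lie algebra $\g$. Left translations identify $T^*G$ with $G\times\g$. A left-invariant metric is given by its Hamiltonian $\cH(x,p)=\frac12\langle Ap,p\rangle$, where $A$ is a positive definite symmetric operator on $\g$. The left-invariant Killing vector fields form the subalgebra
\[
\n=\{\xi\in\g \,|\, [\ad_\xi,A]=0\}.
\]
Suppose $G$ is simple. We call the metric a \emph{D'Atri--Ziller metric with group $K$} if, for some $c>0$, the closure $K$ of the subgroup generated by $\exp(\im(A-c))$ is a proper subgroup of $G$ and $\Ad(K)$ commutes with $A$. Then $A=c$ on $\kg^\perp$, and $A$ is a scalar different from $c$ on every simple ideal of $\kg$. The metric determines $c$ and $K$, and it is bi-invariant exactly when $K$ is trivial. By~\cite{DZ} these are the naturally reductive left-invariant metrics on $G$, although we will not use this fact.

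Our first result gives the exact range of metrics for which the theorems of~\cite{MNN} and~\cite[Theorem~4.2]{Jen} hold on a simple group.

\begin{theorem}\label{t:class}
Let $G$ be a compact connected simple Lie group with an arbitrary left-invariant Riemannian metric.
\begin{enumerate}[label=\emph{(\alph*)},ref=\alph*]
\item\label{it:quad}
All quadratic Killing tensor fields are decomposable if and only if the metric is bi-invariant, or is a D'Atri--Ziller metric whose group $K$ acts irreducibly on $\n^\perp$.
\item\label{it:all}
All Killing tensor fields of all ranks are decomposable if and only if the metric is bi-invariant, or is a D'Atri--Ziller metric for which $(\g,\kg)$ is isomorphic to one of the pairs
\begin{equation}\label{eq:pairs}
(\su(n),\ug(n-1)),\ n\ge2, \qquad (\so(n),\so(n-1)),\ n\ge5.
\end{equation}
\end{enumerate}
\end{theorem}

For example, assertion~\eqref{it:quad} applies to every D'Atri--Ziller metric for which $G/K$ is an irreducible symmetric space.

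For most left-invariant metrics, decomposability fails for the simple reason that the metric is not decomposable. Our second result says that generically this is the only failure, in all ranks. Here the group may also be non-compact and the metric indefinite.

\begin{theorem}\label{t:generic}
Let $G$ be a connected non-abelian Lie group which is compact or semisimple. There is a countable union $\mathcal X$ of proper algebraic subsets of the space of quadratic forms on $\g^*$ with the following property. For every left-invariant metric with $\cH\notin\mathcal X$, the algebra $\sK$ is freely generated by a basis of right-invariant vector fields and the metric. In particular,
\[
\sum_{d\ge0}\dim\sK^d\,t^d=\frac{1}{(1-t)^{\dim G}(1-t^2)}.
\]
\end{theorem}

Theorem~\ref{t:generic} is a homogeneous counterpart of the theorem of Kruglikov and Matveev~\cite{KM} on generic metrics on a manifold. Their local perturbations are not available here, as left-invariant metrics depend on finitely many parameters. A different manifestation of non-integrability, positive topological entropy, was established for many left-invariant metrics by Butler and Paternain~\cite{BP}.

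Both theorems are proved by reducing the problem to the Lie algebra. Let $\sP\subset\sK$ be the algebra generated by the right-invariant vector fields, let $\sE\subset\sK$ be the algebra of left-invariant Killing tensor fields, and let $\sZ=\sP\cap\sE\cong\br[\g]^G$ be the algebra of bi-invariant symmetric tensor fields. Let $G$ be compact, with a maximal torus $T$. For a vector $p_0\in\g$ with $Ap_0=ap_0$, denote by $\Lambda(p_0)\subset\bc$ the additive group generated by the eigenvalues of the operator $\ad_{p_0}\circ(A-a)$. We identify characters of $T$ with their differentials $\tg\to\mathrm{i}\br$. We call the metric \emph{non-resonant} if for every non-zero character $\chi$ there are an eigenvector $p_0$ and an element $t_0\in\tg$ conjugate to $p_0$ such that $a\chi(t_0)\notin\Lambda(p_0)$.

\begin{theorem}\label{t:red}
For a non-resonant left-invariant metric on a compact connected Lie group $G$, multiplication gives an isomorphism of graded algebras $\sP\otimes_\sZ\sE\cong\sK$. The following metrics are non-resonant:
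\begin{enumerate}[label=\emph{(\roman*)},ref=\roman*]
\item\label{it:bi} every bi-invariant metric, if we take it for $\ip$;
\item\label{it:sub} for $G$ simple, every metric such that $A$ is scalar on the orthogonal complement of a proper subalgebra, in particular every D'Atri--Ziller metric;
\item\label{it:su2} every left-invariant metric on $\SU(2)$ and on $\SO(3)$;
\item\label{it:pencil} for any given $A$, the metrics defined by $A+s\,\id$, for all but countably many $s\ge0$.
\end{enumerate}
\end{theorem}

Case~\eqref{it:bi} recovers the results on groups from~\cite{MNN,Jen}. Theorem~\ref{t:red} is false for some resonant metrics on non-simple groups (Remark~\ref{rem:ozeki}). We have not been able to decide whether its conclusion holds for \emph{every} left-invariant metric on a simple group. Theorems~\ref{t:class} and~\ref{t:generic} do not depend on the answer.

The proofs are organised as follows. In Section~\ref{s:prel} we use Kostant's description of covariants, which also underlies~\cite[Theorem~4.2]{Jen}, to obtain a criterion for the equality $\sK=\sP\sE$. We then compute $\sE$ for D'Atri--Ziller metrics. In Section~\ref{s:red} we verify the criterion by applying Poincar\'e's resonance argument at a steady rotation. Theorem~\ref{t:class} is deduced in Section~\ref{s:class}. For Theorem~\ref{t:generic}, proved in Section~\ref{s:generic}, we degenerate the Hamiltonian to a family of Toda-type systems indexed by the edges of a polytope. That step adapts the method of Kozlov and Treshchev~\cite{KT1,KT2} to the Lie--Poisson bracket. No computer calculations are used.

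\section{Preliminaries}
\label{s:prel}

\subsection{Killing tensor fields and covariants}
\label{ss:cov}

In the coordinates $(x,p)\in G\times\g$ the geodesic flow is
\begin{equation}\label{eq:flow}
\dot x=x\cdot Ap,\qquad \dot p=[p,Ap].
\end{equation}
The components of $\mu=\Ad_xp$ are the integrals corresponding to the right-invariant vector fields. So $\sP$ is the algebra of polynomials in $\mu$. The algebra $\sE$ consists of the polynomials $f(p)$ which are integrals of the second equation of~\eqref{eq:flow}, the \emph{Euler equation}. We extend polynomials to $\g_\bc$ whenever convenient.

Let $V$ be a finite-dimensional complex $G$-module. For a map $F$ from an open subset of $\g$ to $V$, put
\[
(D_AF)(p)=dF_p([p,Ap])+(Ap)\cdot F(p).
\]
The derivative of $x\cdot F(p)$ along~\eqref{eq:flow} equals $x\cdot(D_AF)(p)$. Every element of $\sK^d$ is a component of $x\cdot F(p)$ for some $V$ and some homogeneous polynomial map $F$ with $D_AF=0$. Indeed, take for $V$ the dual of $\sK^d\otimes\bc$, with $G$ acting by left translations, and for $F(p)$ the evaluation at $(e,p)$.

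A \emph{covariant} is a $G$-equivariant polynomial map $\Phi:\g\to V$. It satisfies $x\cdot\Phi(p)=\Phi(\mu)$, and hence $D_A\Phi=0$ for every $A$. Similarly, if a map $\Pi$ with values in $\operatorname{End}V$ satisfies $d\Pi_p([\xi,p])=[\xi,\Pi(p)]$ for all $\xi\in\g$, then
\begin{equation}\label{eq:commute}
D_A(\Pi F)=\Pi\,D_AF.
\end{equation}

We need the following results of Kostant~\cite{Kos}. An element of $\g_\bc$ is \emph{regular} if its centraliser has dimension $\rk\g$.
\begin{enumerate}[label=(K\arabic*),ref=K\arabic*]
\item\label{K1} The algebra $\br[\g]$ is a free $\br[\g]^G$-module. It has a homogeneous basis, made of harmonic polynomials, which remains linearly independent on every regular orbit.
\item\label{K2} For every $V$ there are covariants $\Phi_1,\dots,\Phi_m$, $m=\dim V^T$, whose values at each regular element are linearly independent. The non-regular elements have codimension at least $2$ in $\g_\bc$.
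\item\label{K3} Let $\g$ be semisimple, and let $C_1,\dots,C_r$ be basic invariants, of degrees $d_1,\dots,d_r$. Let $e_-$ be a sum of root vectors of the negative simple roots. There are elements $e_1,\dots,e_r\in\g_\bc$, with $e_j$ in the sum of the root spaces of height $d_j-1$, such that $y\mapsto\big(C_i(e_-+\sum_jy_je_j)\big)_i$ is a polynomial automorphism of $\bc^r$.
\end{enumerate}

The next lemma is known: see~\cite{Dix} for the adjoint module and~\cite{Pan} for the general case. We include the short proof.

\begin{lemma}\label{l:cov}
If a polynomial map $F:\g\to V$ satisfies $p\cdot F(p)=0$ for all $p$, then $F=\sum_if_i\Phi_i$ for some polynomials $f_i$.
\end{lemma}
\begin{proof}
The elements $p\in\g$ which generate a dense subgroup of a maximal torus $T_p$ are dense in $\g$. For such $p$ we have $F(p)\in V^{T_p}$, and this space is spanned by the vectors $\Phi_i(p)$. Hence $F\wedge\Phi_1\wedge\dots\wedge\Phi_m=0$ identically. By~\eqref{K2}, on the set of regular elements of $\g_\bc$ we get $F=\sum_if_i\Phi_i$ with regular functions $f_i$, and these functions extend to $\g_\bc$.
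\end{proof}

\begin{proposition}\label{p:crit}
Suppose that for every $V$, every homogeneous polynomial solution of $D_AF=0$ satisfies $p\cdot F(p)=0$. Then multiplication $\sP\otimes_\sZ\sE\to\sK$ is an isomorphism.
\end{proposition}
\begin{proof}
Write a solution as $F=\sum_if_i\Phi_i$. Then $0=D_AF=\sum_i\dot f_i\,\Phi_i$, so $f_i\in\sE\otimes\bc$ by~\eqref{K2}. As $x\cdot F(p)=\sum_if_i(p)\Phi_i(\mu)$, the multiplication map is onto.

Now suppose $\sum_jh_j(\Ad_xp)f_j(p)=0$, where the $h_j$ are distinct elements of the basis from~\eqref{K1}. Fixing a regular $p$ and varying $x$ we get $f_j(p)=0$. So the map is injective.
\end{proof}

\subsection{D'Atri--Ziller metrics}
\label{ss:DZ}

In this subsection $G$ is simple. For a subalgebra $\kg\subset\g$, we write $\br[\kg]$ for the algebra generated by the functions $p\mapsto\langle\xi,p\rangle$, $\xi\in\kg$.

We first check that a D'Atri--Ziller metric determines $c$, and hence $K$. If $c'\ne c$ were another choice, with group $K'$, we would have $\kg^\perp\subset\ker(A-c)\subset\im(A-c')\subset\kg'$. But the subalgebra generated by $\kg^\perp$ is a non-zero ideal of $\g$, which gives $\kg'=\g$, a contradiction.

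\begin{lemma}\label{l:DZ}
For a D'Atri--Ziller metric with group $K$, multiplication gives an isomorphism $\br[\kg]\otimes_{\br[\kg]^K}\br[\g]^K\cong\sE$. In particular, $\n=\kg+\g^K$, and $\sE$ has transcendence degree at least $\dim\g-\rk\kg$.
\end{lemma}
\begin{proof}
Put $A'=A-c$ and write $p=u+y$ with $u\in\kg$, $y\in\kg^\perp$. We have $A'y=0$ and $[u,A'u]=A'[u,u]=0$, so the Euler equation becomes
\[
\dot u=0,\qquad \dot y=[y,A'u].
\]
Hence $\br[\kg]$ and $\br[\g]^K$ lie in $\sE$, and $\sE$ is graded by the degree in $y$. Let $V$ be the $K$-module of complex homogeneous polynomials of degree $j$ on $\kg^\perp$. An integral of degree $j$ in $y$ is a polynomial map $F:\kg\to V$ such that $(A'u)\cdot F(u)=0$.

Let $T_K$ be a maximal torus of $K$; note that $A'\tg_K\subset\tg_K$. We claim that no non-zero character $\chi$ of $T_K$ vanishes on $A'\tg_K$. The ideal $A'\kg$ of $\kg$ generates a dense subgroup of $K$, so it cannot commute with a simple ideal of $\kg$. Therefore $A'$ is a non-zero scalar on each simple ideal. If $\chi$ vanishes on $A'\tg_K$, it is then trivial on a maximal torus of $[K,K]$, and so it extends to a character of $K$. The differential of the extension vanishes on $A'\kg$, whence $\chi=0$.

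It follows that $F(u)\in V^{T_K}$ for a dense set of $u\in\tg_K$. So $u\cdot F(u)=0$ on $\tg_K$ and, as $T_K$ is arbitrary, on $\kg$. By Lemma~\ref{l:cov} for the group $K$, the map $F$ is a combination of $K$-covariants with coefficients in $\bc[\kg]$. These covariants are $K$-invariant polynomials on $\g$, which proves surjectivity. Injectivity follows from~\eqref{K1} for $K$, as in Proposition~\ref{p:crit}.

Taking the component of degree $1$ we get $\n=\kg+\g^K$. Finally, the transcendence degree of the tensor product exceeds that of $\br[\g]^K$ by $\dim\kg-\rk\kg$. The latter degree is at least $\dim\g-\dim\kg$, because the invariants of a compact group separate its orbits.
\end{proof}

We will use two published classification results.
\begin{enumerate}[label=(F\arabic*),ref=F\arabic*]
\item\label{F1} For any left-invariant metric on a compact connected simple group $G$, the identity component of the isometry group lies in the group generated by the left and the right translations (Ochiai and Takahashi~\cite{OT}). Hence $\sS=\sP\cdot\br[\n]$.
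\item\label{F2} For a proper closed connected subgroup $N$ of such a group $G$, one has $\br[\g]^N=\sZ\cdot\br[\n]^N$ if and only if $(\g,\n)$ is isomorphic to one of the pairs~\eqref{eq:pairs} (Kr\"amer~\cite{Kr}, Knop~\cite{Kn}).
\end{enumerate}
In~\eqref{F2}, the equality implies that the centraliser of $\n$ in the enveloping algebra of $\g$ is commutative. Then the irreducible $G$-modules restrict to $N$ without multiplicities, and such subgroups are classified in~\cite{Kr}. For the converse see~\cite{Kn}.

\section{Proof of Theorem~\ref{t:red}}
\label{s:red}

Let $F:\g\to V$ be a polynomial solution of $D_AF=0$. Denote by $\operatorname{pr}_\chi$ the projection of $V$ to the weight space of a character $\chi$ of $T$. We say that $\chi$ \emph{occurs} in $F$ if the map
\[
F_\chi:G\times\tg\to V,\qquad F_\chi(x,t)=\operatorname{pr}_\chi\big(x^{-1}\cdot F(\Ad_xt)\big),
\]
is not identically zero.

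\begin{lemma}\label{l:res}
Suppose $\chi$ occurs in $F$. If $p_0=\Ad_{x_0}t_0$, where $t_0\in\tg$, and $Ap_0=ap_0$, then $a\chi(t_0)\in\Lambda(p_0)$.
\end{lemma}
\begin{proof}
Take a small circle in $\bc$ about $\chi(t_0)$ which encloses no other eigenvalue of $p_0$ on $V$. For $p$ close to $p_0$, let
\[
\Pi(p)=\frac1{2\pi\mathrm{i}}\oint(z-p)^{-1}dz\in\operatorname{End}V
\]
be the corresponding spectral projection of $p$. It is analytic in $p$ and equivariant, so $\widetilde F=\Pi F$ satisfies $D_A\widetilde F=0$ by~\eqref{eq:commute}.

The germ of $\widetilde F$ at $p_0$ is non-zero. Indeed, $F_\chi$ is a non-zero analytic map on the connected manifold $G\times\tg$, so it takes non-zero values arbitrarily close to $(x_0,t_0)$. At points $(x,t)$ close to $(x_0,t_0)$, the number $\chi(t)$ lies inside the circle, and so $F_\chi(x,t)=\operatorname{pr}_\chi\big(x^{-1}\cdot\widetilde F(\Ad_xt)\big)$.

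Let $F^\circ(y)$ be the lowest non-zero homogeneous term in the Taylor series of $\widetilde F(p_0+y)$. From $\Pi\widetilde F=\widetilde F$ we get $\Pi(p_0)F^\circ=F^\circ$, that is, $p_0\cdot F^\circ=\chi(t_0)F^\circ$. For $p=p_0+y$ we have $[p,Ap]=Ly+[y,Ay]$, where $L=\ad_{p_0}\circ(A-a)$. So the lowest term of the equation $D_A\widetilde F=0$ is
\[
dF^\circ_y(Ly)+a\chi(t_0)F^\circ(y)=0.
\]
The eigenvalues of the operator $f\mapsto df_y(Ly)$ on homogeneous polynomials are sums of eigenvalues of $L$. The claim follows.
\end{proof}

If the metric is non-resonant, then only $\chi=0$ can occur in $F$, by Lemma~\ref{l:res}. Every $p\in\g$ has the form $\Ad_xt$, so $p\cdot F(p)=0$, and Proposition~\ref{p:crit} gives the first assertion of the theorem. It remains to check the four cases.

In case~\eqref{it:bi}, $A=\id$. Every $t_0\in\tg$ is an eigenvector, and $\Lambda(t_0)=0$.

If $G$ is simple, the Weyl group $W$ acts irreducibly on $\tg$. So for $\chi\ne0$ and $p_0\ne0$ there is always an element $t_0$ conjugate to $p_0$ with $\chi(t_0)\ne0$. It is then enough to find one eigenvector $p_0\ne0$ with $\Lambda(p_0)\subset\br$.

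In case~\eqref{it:sub}, let $A=c$ on $\kg^\perp$, and take $0\ne p_0\in\kg^\perp$. The operator $A-c$ vanishes on $\kg^\perp$ and takes values in $\kg$, while $[p_0,\kg]\subset\kg^\perp$. Hence $L^2=0$ and $\Lambda(p_0)=0$.

In case~\eqref{it:su2}, let $a_1\le a_2\le a_3$ be the eigenvalues of $A$, and let $p_0$ be the middle principal axis. Up to a real factor, the eigenvalues of $L$ are $0$ and $\pm\sqrt{(a_2-a_1)(a_3-a_2)}$, and they are real.

In case~\eqref{it:pencil}, fix a basis $\{p_j\}$ of $\g$ with $Ap_j=a_jp_j$. The groups $\Lambda(p_j)$ are countable and do not change when $A$ is replaced by $A+s\,\id$. For $\chi\ne0$, the form $\sum_{w\in W}|\chi(wt)|^2$ on $\tg$ extends to a non-zero, non-negative invariant quadratic form on $\g$, which cannot vanish on a basis. So $\chi(t_0)\ne0$ for some $t_0$ conjugate to some $p_j$. Then $(a_j+s)\chi(t_0)\in\Lambda(p_j)$ for only countably many $s$. As there are countably many characters, the proof is complete.\qed

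\begin{remark}\label{rem:ozeki}
Let $H$ be a compact simple group. The group $G=H\times H$ acts simply transitively on $H\times H$ by $(a,b)\cdot(x,y)=(axb^{-1},by)$, preserving the product of bi-invariant metrics (compare~\cite{Oz}). This gives a left-invariant metric on $G$ with $\dim\sK^1=4\dim H$. The Killing vector fields commuting with $G$ are only the left-invariant fields of the second factor. Hence the degree $1$ component of $\sP\sE$ has dimension $3\dim H$, and $\sK\ne\sP\sE$.
\end{remark}

\section{Proof of Theorem~\ref{t:class}}
\label{s:class}

Bi-invariant metrics have $\sE=\br[\g]\subset\sS$, and so $\sK=\sS$ by Theorem~\ref{t:red}. From now on we assume that the metric is not bi-invariant, that is, $\n\ne\g$. Let $N$ be the connected subgroup with Lie algebra $\n$; it is closed. By~\eqref{F1}, averaging over the left translations gives
\begin{equation}\label{eq:SE}
\sS\cap\sE=\sZ\cdot\br[\n].
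\end{equation}

Suppose $\sK^2\subset\sS$. Then $\cH\in\sS\cap\sE$, so by~\eqref{eq:SE}, $\cH$ is the sum of a multiple of $\langle p,p\rangle$ and a quadratic element of $\br[\n]$. This means that $\im(A-c)\subset\n$ for some $c$. The number $c$ is an eigenvalue of $A$, hence positive, and the metric is a D'Atri--Ziller metric with a group $K\subset N$.

In both assertions we can therefore assume that the metric is of this type. Then $\sK=\sP\sE$ by Theorem~\ref{t:red}, and $\sE=\br[\kg]\cdot\br[\g]^K$ by Lemma~\ref{l:DZ}. So, for any $d$, all Killing tensor fields of rank at most $d$ are decomposable if and only if
\begin{equation}\label{eq:test}
\text{all elements of $\br[\g]^K$ of degree at most $d$ lie in $\sZ\cdot\br[\n]$.}
\end{equation}

\subsection{Quadratic Killing tensor fields}

Put $\m=\n^\perp$. For $d=2$, condition~\eqref{eq:test} says that every symmetric operator $B$ on $\g$ commuting with $K$ acts on $\m$ as a scalar. If $\m$ is reducible, this fails for the orthogonal projection to a proper non-zero submodule of $\m$.

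Suppose $\m$ is irreducible. It suffices to show that there is no non-zero $K$-homomorphism $\m\to\n$, for then $B$ preserves $\m$ and is scalar on it. Assume there is one. We have $\n=[\kg,\kg]\oplus\g^K$ and $\m^K=0$, so $\m$ is isomorphic, as a $K$-module, to a simple ideal $\kg_1$ of $\kg$.

Write $\n=\kg_1\oplus\n'$, a direct sum of ideals. The elements of $\n'$ act on $\m$ by skew-symmetric operators commuting with $\kg_1$. The only operators commuting with the adjoint representation of $\kg_1$ are the real scalars, so $[\n',\m]=0$. Thus $\n'$ is an ideal of $\g$, and $\n'=0$.

Now $\g=\kg_1\oplus\m$ is the sum of two copies of the adjoint module of $\kg_1$. Every equivariant map $\Lambda^2\kg_1\to\kg_1$ is a multiple of the bracket. Hence $\g\cong\kg_1\otimes\mathcal A$, where $\mathcal A$ is a two-dimensional commutative algebra with unit. But $\mathcal A\otimes\bc$ has a proper non-zero ideal, while $\g_\bc$ is simple. This contradiction proves assertion~\eqref{it:quad}.

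\subsection{Killing tensor fields of all ranks}

If $(\g,\kg)$ is one of the pairs~\eqref{eq:pairs}, then~\eqref{eq:test} holds for all $d$, by~\eqref{F2} and the inclusion $\kg\subset\n$.

Conversely, let $\sK=\sS$, so that $\sE=\sZ\cdot\br[\n]$. Since $\br[\g]^N\subset\br[\g]^K\subset\sE$, averaging over $N$ gives $\br[\g]^N=\sZ\cdot\br[\n]^N$. By~\eqref{F2}, $(\g,\n)$ is one of the pairs~\eqref{eq:pairs}. For each of them,
\[
\dim\g-\dim\n=\rk\g+\rk\n.
\]
The transcendence degree of $\sZ\cdot\br[\n]$ is at most $\rk\g+\dim\n=\dim\g-\rk\n$. Comparing with Lemma~\ref{l:DZ} we obtain $\rk\kg\ge\rk\n$. As $\kg$ is an ideal of $\n=\kg+\g^K$, it follows that $\kg=\n$. This proves assertion~\eqref{it:all}.\qed

\begin{remark}
The first indecomposable Killing tensor field may have arbitrarily high rank. Take $G=\SU(n)$, $n\ge3$, and $K=\SU(n-1)$, so that $\n=\ug(n-1)$. Let $u\in\kg$ and $y\in\m=\bc^{n-1}$ be the components of $p$. By the first fundamental theorem for the special linear group, all $K$-invariants of degree less than $\binom n2$ are $N$-invariant. So by~\eqref{F2} and~\eqref{eq:test}, all Killing tensor fields of rank less than $\binom n2$ are decomposable. The real part of $\det(y,uy,\dots,u^{n-2}y)$ is a Killing tensor field of rank $\binom n2$. It is not invariant under the centre of $N$, and so is indecomposable by~\eqref{eq:SE}.
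\end{remark}

\section{Proof of Theorem~\ref{t:generic}}
\label{s:generic}

\subsection{Reduction to the Euler equation}
\label{ss:toEuler}

If $G$ is semisimple and non-compact, we take the Killing form for $\ip$. Subsection~\ref{ss:cov} then remains valid, for metrics of any signature. Indeed, the spaces $\sK^d$ are still finite-dimensional, every finite-dimensional $G$-module is a module of the simply connected compact group with the same complexified Lie algebra, and Lemma~\ref{l:cov} and~\eqref{K1} are statements about polynomials on $\g_\bc$.

Fix $V$ and $d$. Let $U$ be the space of maps $p\mapsto p\cdot F(p)$, where $F:\g\to V$ is a homogeneous polynomial map of degree $d$. The operator $D_{\id}$ is multiplication by $p$. It is injective on $U$, because a generic $p$ acts semisimply on $V$. As $D_A$ is linear in $A$, the operators $A$ for which $D_A$ is not injective on $U$ form a proper algebraic subset. If $A$ lies outside this subset and $D_AF=0$, then $D_A(p\cdot F)=0$ by~\eqref{eq:commute}, and so $p\cdot F=0$.

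There are countably many pairs $(V,d)$ up to isomorphism. By Proposition~\ref{p:crit}, we have $\sK\cong\sP\otimes_\sZ\sE$ outside a countable union of proper algebraic subsets. It remains to show that $\sE$ is generically the polynomial ring $\sZ[\cH]$.

For the rest of the proof everything is complexified. We identify polynomials on $\g$ with the symmetric algebra $S=\bigoplus_dS^d$ of $\g$, equipped with the Poisson bracket extending the Lie bracket. The integrals of the Euler equation are the elements $F\in S$ with $\{\cH,F\}=0$. Denote by $\sE_d(\cH)$ the space of those of degree $d$, and put $N_d=\sum_{k\ge0}\dim\sZ_{d-2k}$, where $\sZ_j=\sZ\cap S^j$.

\begin{proposition}\label{p:euler}
Let $\g$ be a non-abelian complex reductive Lie algebra. For every $d$ there exists $\cH\in S^2$ with $\dim\sE_d(\cH)\le N_d$.
\end{proposition}

This implies the theorem. The inequality $\dim\sE_d(\cH)>N_d$ is given by the vanishing of minors, so it defines a proper algebraic subset of $S^2$, whose real points form a proper algebraic subset of the space of real forms. We add these subsets, and the proper subspace $\sZ_2$, to $\mathcal X$. An element $\cH\notin\sZ$ is transcendental over $\sZ$, since an element algebraic over $\sZ$ has a finite orbit under the connected group $G$. So for $\cH\notin\mathcal X$, the degree $d$ component of $\sZ[\cH]\subset\sE$ has dimension $N_d$, and $\sE=\sZ[\cH]$. Then $\sK\cong\sP\otimes_\sZ\sZ[\cH]=\sP[\cH]$, as required.

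In proving Proposition~\ref{p:euler} we can assume that $\g$ is semisimple. Indeed, if the proposition holds for $[\g,\g]$, then one quadratic form on $[\g,\g]$ serves for all degrees up to $d$. Its centraliser in $S$ is the tensor product of its centraliser in the symmetric algebra of $[\g,\g]$ with the symmetric algebra of the centre.

\begin{lemma}\label{l:retract}
Let $B\subset S$ be a subalgebra, and let $\pi:S\to B$ be a homomorphism which is the identity on $B$. Then every $F\in S$ algebraic over $B$ lies in $B$.
\end{lemma}
\begin{proof}
The element $F'=F-\pi(F)$ is algebraic over $B$, and $\pi(F')=0$. If $F'\ne0$, there is a relation $\sum_ib_iF'^{\,i}=0$ with $b_i\in B$ and $b_0\ne0$. Applying $\pi$ gives $b_0=0$, a contradiction.
\end{proof}

For $\g=\mathfrak{sl}_2$ with the standard basis $e,h,f$, we have $\sZ=\bc[C]$, where $C=h^2+4ef$. Take $\cH=eh$. The derivation $\{\cH,\cdot\}$ is non-zero, so every element of its kernel is algebraic over $\bc[C,\cH]$. Lemma~\ref{l:retract} applies, with $\pi(e)=1$, $\pi(h)=\cH$ and $\pi(f)=\frac14(C-\cH^2)$. So the kernel is $\bc[C,\cH]$, and the proposition holds. From now on $\g$ is semisimple of rank $r\ge2$.

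\subsection{Two commuting root vectors}
\label{ss:toda}

Let $\tg$ be a Cartan subalgebra, and let $x_\al$ be root vectors. For a quadratic element $Q$ of the symmetric algebra $S(\tg)$ and for $\chi\in\tg^*$, put $\ell_\chi=\partial_\chi Q\in\tg$ and $(\chi,\chi')=\chi'(\ell_\chi)$. This is a symmetric bilinear form on $\tg^*$, and
\begin{equation}\label{eq:Qweight}
\{Q,F\}=\ell_\chi F\qquad\text{for every $F\in S$ of weight $\chi$.}
\end{equation}
We fix $Q$ so that this form is non-degenerate, $(\al,\al)\ne0$ for all roots $\al$, and
\begin{equation}\label{eq:nonint}
2(\al,\be)/(\al,\al)\notin\Z\qquad\text{for all non-proportional roots $\al,\be$.}
\end{equation}
These conditions exclude only countably many proper algebraic subsets.

\begin{lemma}\label{l:toda}
Let $\al,\be$ be non-proportional roots with $[x_\al,x_\be]=0$. Suppose that $F=\sum_{m,n\ge0}F_{mn}\in S$ commutes with $Q+x_\al^2+x_\be^2$, where $F_{mn}$ has weight $2m\al+2n\be$. Then
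\[
\{x_\al,F_{00}\}\{x_\be,Q\}=\{x_\be,F_{00}\}\{x_\al,Q\}.
\]
\end{lemma}
\begin{proof}
Put $a=x_\al^2$, $b=x_\be^2$, $u=\ell_{2\al}$, $v=\ell_{2\be}$, $\sigma=(2\al,2\al)$ and $\kappa=(\al,\be)/(\al,\al)$. The elements $u,v\in\tg$ are linearly independent. Let the dot denote the derivation $\{Q+a,\cdot\}$. Then
\[
\dot a=ua,\qquad \dot b=vb,\qquad \dot u=-\sigma a,\qquad \dot v=-\kappa\sigma a.
\]
The sums $F_0=\sum_mF_{m0}$ and $F_1=\sum_mF_{m1}$ satisfy $\dot F_0=0$ and $\dot F_1=-\{b,F_0\}$.

We first solve the equation $\dot\Sigma=b$ by a formal series $\Sigma=b\sum_{m\ge0}s_ma^m$ with $s_m\in\bc(u,v)$. Define the following power series in $a$:
\[
\nu=v-\kappa u,\qquad \omega=u\Big(1+\frac{2\sigma a}{u^2}\Big)^{1/2},\qquad z=\frac{\omega-u}{\omega+u}=\frac{\sigma a}{2u^2}+O(a^2).
\]
Then $\dot\nu=\dot\omega=0$, and $\dot z=2\sigma a\omega/(\omega+u)^2=\omega z$. Since $u=\omega(1-z)/(1+z)$, the series $B=b(1+z)^{2\kappa}$ satisfies
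\[
\dot B=\Big(v+\frac{2\kappa\omega z}{1+z}\Big)B=(\nu+\kappa\omega)B.
\]
As $b=B(1+z)^{-2\kappa}$, a solution is
\[
\Sigma=B\sum_{k\ge0}\binom{-2\kappa}{k}\frac{z^k}{\nu+(\kappa+k)\omega}.
\]
The $k$-th denominator is $v+ku+O(a)$. Therefore the only possible poles of $s_m$ are along $u=0$ and along $v+ku=0$ with $k\le m$. Moreover, the difference
\[
s_m-\binom{-2\kappa}{m}\Big(\frac{\sigma}{2u^2}\Big)^m\frac1{v+mu}
\]
has no pole along $v+mu=0$. By~\eqref{eq:nonint} the binomial coefficient is non-zero, so $s_m$ does have a pole there.

By the Jacobi identity, the series $F_1+\{\Sigma,F_0\}$ is annihilated by the dot. Its terms are rational functions of weights $2m\al+2\be$, $m\ge0$. By~\eqref{eq:Qweight}, the dot multiplies the lowest term of such a series by $v+mu\ne0$. Hence the series is zero, that is,
\[
F_{m1}=-\sum_{k=0}^m\{s_ka^kb,\,F_{m-k,0}\}\qquad\text{for all $m$.}
\]
Let $m\ge1$. Neither the left-hand side nor the terms with $k<m$ have a pole along $v+mu=0$. The term with $k=m$ equals $s_m\{a^mb,F_{00}\}$, because $F_{00}$ commutes with $\tg$. So $v+mu$ divides $\{a^mb,F_{00}\}$, and hence divides $mx_\be\{x_\al,F_{00}\}+x_\al\{x_\be,F_{00}\}$. Multiplying by $u$ and replacing $mu$ by $-v$, we see that $v+mu$ divides the polynomial
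\[
vx_\be\{x_\al,F_{00}\}-ux_\al\{x_\be,F_{00}\}.
\]
This polynomial does not depend on $m$, and so it is zero. It remains to note that $ux_\al=-2\{x_\al,Q\}$ and $vx_\be=-2\{x_\be,Q\}$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:euler}}
\label{ss:degen}

Let $|\cdot|$ be the Euclidean norm on the real span of the roots given by the Killing form. The points $\gamma/|\gamma|$, where $\gamma$ runs over the roots, are distinct points of a sphere. Also, $|\al+\be|<|\al|+|\be|$ whenever $\al$, $\be$ and $\al+\be$ are roots. So, taking positive integers $w_\gamma$ nearly proportional to $|\gamma|$, we can arrange that:
\begin{itemize}
\item the points $2\gamma/w_\gamma$ are distinct, and all of them are vertices of their convex hull $\Delta$;
\item $w_{\al+\be}<w_\al+w_\be$ whenever $\al$, $\be$ and $\al+\be$ are roots.
\end{itemize}
Consider the family
\[
\cH_\ve=Q+\sum_\gamma\ve^{w_\gamma}x_\gamma^2.
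\]
Let $\mathcal M\subset S^d[\ve]$ be the $\bc[\ve]$-module of solutions of $\{\cH_\ve,F_\ve\}=0$. Its rank equals $\dim\sE_d(\cH_\ve)$ for all but finitely many values of $\ve$. Since $\mathcal M\cap\ve S^d[\ve]=\ve\mathcal M$, this rank is also the dimension of the space of constant terms of elements of $\mathcal M$. It therefore suffices to show that every such constant term $f$ lies in $\sZ[Q]$.

Write $F_\ve=\sum_{k,\chi}\ve^kF^k_\chi$, where $F^k_\chi$ has weight $\chi$. By~\eqref{eq:Qweight},
\begin{equation}\label{eq:rec}
\ell_\chi F^k_\chi=-\sum_\gamma\{x_\gamma^2,\,F^{k-w_\gamma}_{\chi-2\gamma}\}.
\end{equation}
As $\ell_\chi\ne0$ for $\chi\ne0$, the constant term $f=F^0_0$ has weight zero.

Take an edge of $\Delta$, with the endpoints corresponding to roots $\al$ and $\be$. Since $r\ge2$ and $0$ is an interior point of $\Delta$, there is a linear function $\xi$ such that $\xi(2\gamma)\le w_\gamma$ for all roots $\gamma$, with equality exactly for $\gamma=\al,\be$. Then $\be\ne-\al$. Moreover, $\al+\be$ is not a root, for otherwise $\xi(2\al+2\be)=w_\al+w_\be>w_{\al+\be}$. So $[x_\al,x_\be]=0$.

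We claim that if $F^k_\chi\ne0$, then $\xi(\chi)\le k$, and equality is possible only for $\chi=2m\al+2n\be$ with integers $m,n\ge0$. This is clear for $\chi=0$. For $\chi\ne0$, some $F^{k-w_\gamma}_{\chi-2\gamma}$ is non-zero by~\eqref{eq:rec}, and induction on $k$ gives
\[
\xi(\chi)\le k-w_\gamma+\xi(2\gamma)\le k.
\]
Equality forces $\gamma\in\{\al,\be\}$ together with equality at the previous step, which proves the claim.

Consequently, when $\xi(\chi)=k$, only the terms with $\gamma=\al,\be$ contribute to~\eqref{eq:rec}. So the sum of the elements
\[
F_{mn}=F^{mw_\al+nw_\be}_{2m\al+2n\be},\qquad m,n\ge0,
\]
commutes with $Q+x_\al^2+x_\be^2$, and $F_{00}=f$. By Lemma~\ref{l:toda}, the rational function $\{x_\gamma,f\}/\{x_\gamma,Q\}$ is the same for $\gamma=\al$ and for $\gamma=\be$.

The graph formed by the vertices and the edges of a convex polytope is connected. So this function is the same for all roots $\gamma$; call it $\phi$. As both $f$ and $Q$ commute with $\tg$, we obtain $\{x,f\}=\phi\,\{x,Q\}$ for all $x\in\g$. Thus, at a generic point, $df-\phi\,dQ$ vanishes on the tangent space of the adjoint orbit, and so it is a linear combination of $dC_1,\dots,dC_r$. By the Jacobian criterion, $f$ is algebraic over $\sZ[Q]$.

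It remains to apply Lemma~\ref{l:retract}. Consider the map $\tg\times\bc^r\to\tg\times\bc^r$ given, in the notation of~\eqref{K3}, by
\[
(t,y)\mapsto\Big(t,\ \big(C_i(e_-+t+\textstyle\sum_jy_je_j)\big)_i\Big).
\]
Assign degree $1$ to $t$ and degree $d_j$ to $y_j$. Then $C_i(e_-+t+\sum_jy_je_j)$ is homogeneous of degree $d_i$, as one sees by combining a dilation with the action of the principal cocharacter. The map is invertible at $t=0$ by~\eqref{K3}. By the graded Nakayama lemma it is a polynomial automorphism.

The value of $Q$ at $e_-+t+\sum_jy_je_j$ is $Q(t)$. Since $Q$ is non-degenerate and $r\ge2$, there are isotropic vectors $t_1,t_2\in\tg$ such that $Q(t_1+qt_2)=q$ for all $q\in\bc$. Hence the map $\Psi=(C_1,\dots,C_r,Q):\g\to\bc^{r+1}$ has a polynomial right inverse $s$. The homomorphism $F\mapsto F\circ s\circ\Psi$ maps $S$ to $\sZ[Q]$ and is the identity on $\sZ[Q]$. By Lemma~\ref{l:retract}, $f\in\sZ[Q]$. This completes the proof of Proposition~\ref{p:euler} and of Theorem~\ref{t:generic}.\qed

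\end{document}
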